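\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\bI}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The sharp form of the Feichtinger conjecture for exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

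\begin{abstract}
Let $\cS$ be a measurable subset of the torus, of normalized measure $|\cS|$. We show that the exponentials with integer frequencies split into $r$ Riesz sequences in $L^2(\cS)$ as soon as $r|\cS|>1$. By Landau's theorem they do not when $r|\cS|<1$. More generally, finitely many Riesz sequence and frame requirements, on arbitrary measurable sets, can be met by a single coloring of $\ZZ$ obeying prescribed mixing local rules, provided that some such coloring satisfies Landau's inequalities strictly.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the two basic notions.

\begin{defn}
A countable family $\{u_i\}_{i\in I}$ in a Hilbert space $\HH$ is a \emph{frame} if for some $0<c\le C$
\[
c\norm f^2\le\sum_{i\in I}|\langle f,u_i\rangle|^2\le C\norm f^2\qquad\forall f\in\HH,
\]
and a \emph{Parseval frame} if this holds with $c=C=1$. Any $C$ for which the upper estimate holds is a \emph{Bessel bound}. The family is a \emph{Riesz sequence} if for some $0<c\le C$ and all finitely supported $\{a_i\}$
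\[
c\sum_{i\in I}|a_i|^2\le\Big\Vert\sum_{i\in I}a_iu_i\Big\Vert^2\le C\sum_{i\in I}|a_i|^2.
\]
\end{defn}

We work on $\TT^d=\RR^d/\ZZ^d$, so that $|\TT^d|=1$, and all its subsets below are measurable. For $\Lambda\subset\ZZ^d$ put $E(\Lambda)=\{e_n\}_{n\in\Lambda}$, where $e_n(t)=e^{2\pi in\cdot t}$. As $E(\ZZ^d)$ is a Parseval frame in every $L^2(\cS)$, only the lower bounds are ever in doubt. Moreover,
\begin{equation}\label{dual}
E(\Lambda)\text{ is a frame in }L^2(\cS)\iff E(\Lambda^c)\text{ is a Riesz sequence in }L^2(\cS^c),
\end{equation}
since both sides say that $E(\Lambda^c)$ has a Bessel bound smaller than $1$ in $L^2(\cS)$.

The classical obstruction to these properties involves the Beurling density
\[
D^+(\Lambda)=\lim_{N\to\infty}\sup_{a\in\ZZ^d}\frac{\#\big(\Lambda\cap(a+[0,N)^d)\big)}{N^d}
\]
and its counterpart $D^-(\Lambda)=1-D^+(\Lambda^c)$.

\begin{thm}[\cite{Lan}]\label{landau}
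If $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$, then $D^+(\Lambda)\le|\cS|$. If it is a frame, then $D^-(\Lambda)\ge|\cS|$.
\end{thm}

Olevskii and Ulanovskii \cite{OU} found frequency sets for which the first condition, in strict form, is sufficient on all open sets. Matei and Meyer showed that the \emph{simple quasicrystals}
\[
\Lambda(\alpha,I)=\{n\in\ZZ:n\alpha\in I\bmod1\},\qquad\alpha\text{ irrational},\quad I\subset\TT\text{ an arc},
\]
have the same property.

\begin{thm}[\cite{MM}]\label{mm}
If $\cS\subset\TT$ is open and $|I|<|\cS|$, then $E(\Lambda(\alpha,I))$ is a Riesz sequence in $L^2(\cS)$.
\end{thm}

Cutting $\TT$ into $r$ equal arcs, we see that $E(\ZZ)$ splits into $r$ Riesz sequences on every open set with $r|\cS|>1$. By Theorem \ref{landau} there is no such splitting when $r|\cS|<1$.

Measurable sets are much harder to handle. If $\cS$ is nowhere dense, then no arithmetic progression and no quasicrystal gives a Riesz sequence; see \cite{BS,Law} and Section \ref{S5}. Bourgain and Tzafriri \cite{BT} proved that a Riesz sequence of positive density nevertheless exists whenever $|\cS|>0$, and its density can be brought arbitrarily close to $|\cS|$; see \cite{BvV} and the references there. The assertion that \emph{all} of $E(\ZZ)$ splits into finitely many Riesz sequences is the Feichtinger conjecture for exponentials. It was settled by Marcus, Spielman and Srivastava \cite{MSS} along with the Kadison--Singer problem. Bownik, Casazza, Marcus and Speegle \cite{BCMS} showed that $C/|\cS|$ parts suffice, and two parts if $|\cS|>3/4$. The best published bound that we know follows from the paving theorem of Leake and Ravichandran, applied to multiplication by $\mathbf 1_{\cS^c}$.

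\begin{thm}[\cite{LR}]\label{lr}
If $|\cS|>2/r-1/r^2$, then $E(\ZZ)$ splits into $r$ Riesz sequences in $L^2(\cS)$.
\end{thm}

A related line of work controls the \emph{gaps} of $\Lambda$, that is, the differences of its consecutive elements. Part (i) below is due to Bownik and Londner. They proved (ii) for open sets and asked about the general case, which was settled by Bownik.

\begin{thm}[\cite{BL,Bow}]\label{bl}
There are absolute constants $c,C>0$ such that for every $\cS\subset\TT$ with $0<|\cS|<1$ the space $L^2(\cS)$ contains
\begin{enumerate}
\item[(i)] a Riesz sequence $E(\Lambda)$ such that the gaps of $\Lambda$ are at most $C/|\cS|$;
\item[(ii)] a Riesz sequence $E(\Lambda)$ such that the gaps of $\Lambda^c$ are at least $c/|\cS^c|$.
\end{enumerate}
\end{thm}

Theorems \ref{lr} and \ref{bl} come from statements about general Bessel sequences, and they stop short of what holds for open sets. This leaves the following question.

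\emph{When the integers are to be divided into Riesz sequences, does a measurable set present any obstruction other than Landau's?}

\section{Results}\label{S2}

Away from the critical value it does not. This remains true in every dimension, and when each part has its own spectrum.

\begin{thm}\label{A}
Let $\cS_1,\ldots,\cS_r\subset\TT^d$ be sets of positive measure.
\begin{enumerate}
\item[(i)] If $\sum_k|\cS_k|>1$, then there is a partition $\ZZ^d=\Lambda_1\cup\ldots\cup\Lambda_r$ such that $E(\Lambda_k)$ is a Riesz sequence in $L^2(\cS_k)$ for every $k$.
\item[(ii)] If $\sum_k|\cS_k|<1$, then there is a partition such that $E(\Lambda_k)$ is a frame in $L^2(\cS_k)$ for every $k$.
\end{enumerate}
In particular, if $1/|\cS|$ is not an integer, then the least number of Riesz sequences in $L^2(\cS)$ into which $E(\ZZ^d)$ can be split is exactly $\lceil1/|\cS|\rceil$.
\end{thm}

\begin{rem*}
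By Theorem \ref{landau}, the conclusions of (i) and (ii) force $\sum|\cS_k|\ge1$ and $\sum|\cS_k|\le1$, respectively. If $1/|\cS|=r\ge2$ is an integer, then the least number of parts is $r$ or $r+1$, and both values occur. For an arc, the residue classes modulo $r$ will do. On the other hand, among $r$ parts one has $D^+(\Lambda_k)=|\cS|$, and then $L^2(\cS)$ has a Riesz basis of exponentials by a theorem of Enstad and van Velthoven \cite{EvV}. Lee \cite{Lee} showed that there is no such basis for $\cS=\bigcup_j[t_{2j+1},t_{2j})$, where $t_j$ strictly decreases to $0$.
\end{rem*}

In dimension one we can also prescribe the local structure of the partition.

\begin{defn}
A finite directed graph $G$ is \emph{primitive} if for some $L\in\NN$ every vertex can be reached from every vertex in exactly $L$ steps. For a two-sided infinite walk $x=(x_n)_{n\in\ZZ}$ in $G$ and a set of vertices $C$, let
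\[
\Lambda_x(C)=\{n\in\ZZ:x_n\in C\}.
\]
\end{defn}

The walks in a primitive graph form what is known as a mixing shift of finite type.

\begin{thm}\label{B}
Let $G$ be a primitive graph, let $z$ be a two-sided infinite walk in $G$, and let $\mathcal F$ be a finite family of subsets of $\TT$. Then there is a walk $x$ in $G$ such that for every set of vertices $C$ and every $\cS\in\mathcal F$:
\begin{enumerate}
\item[(i)] if $D^+(\Lambda_z(C))<|\cS|$, then $E(\Lambda_x(C))$ is a Riesz sequence in $L^2(\cS)$;
\item[(ii)] if $D^-(\Lambda_z(C))>|\cS|$, then $E(\Lambda_x(C))$ is a frame in $L^2(\cS)$.
\end{enumerate}
\end{thm}

Both theorems are proved in Section \ref{S4}. To apply Theorem \ref{B}, take two words of coprime lengths. Let the vertices be the positions in these words. Join each position to the next one, and both last positions to both first positions. This graph is strongly connected and has cycles of coprime lengths, so it is primitive. Its walks spell the concatenations of the two words.

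\begin{cor}\label{gaps}
If $\cS\subset\TT$ and $r|\cS|>1$, then $\ZZ$ can be partitioned into sets $\Lambda_1,\ldots,\Lambda_r$, all with gaps in $\{r-1,r,r+1\}$, such that each $E(\Lambda_k)$ is a Riesz sequence in $L^2(\cS)$.
\end{cor}

\begin{proof}
Let $w_1=12\ldots r$. Let $w_2$ be $w_1$ followed by $r-1$ blocks, each made of the letter $1$ and the next $r-2$ terms of the periodic sequence $2,\ldots,r,2,\ldots,r,\ldots$. The lengths $r$ and $r+(r-1)^2$ are coprime. In any concatenation the letter $1$ has gaps $r-1$ or $r$. The other letters appear in cyclic order, and two consecutive occurrences of one of them enclose one or two letters $1$. Their gaps are therefore $r$ or $r+1$. Apply Theorem \ref{B} to the walk $z$ which repeats $w_1$.
\end{proof}

The bound $r+1$ cannot be lowered. If all gaps were at most $r$, the parts would be the residue classes modulo $r$. These fail for nowhere dense $\cS$, because $\cS+\frac1r\ZZ$ then misses an arc.

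The next corollary is a two-sided counterpart of Theorem \ref{mm} for finitely many measurable sets. Already for one set, it yields both parts of Theorem \ref{bl} with the same $\Lambda$.

\begin{cor}\label{univ}
Let $\delta\in(0,1)$ be irrational and let $\mathcal F$ be a finite family of subsets of $\TT$. There is $\Lambda\subset\ZZ$ such that, for $\cS\in\mathcal F$, the system $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$ if $|\cS|>\delta$ and a frame if $|\cS|<\delta$. Moreover, the gaps of $\Lambda$ differ from $1/\delta$, and those of $\Lambda^c$ from $1/(1-\delta)$, by less than $1$.
\end{cor}

\begin{proof}
By \eqref{dual} we may assume that $\delta<1/2$. Use the words $10\ldots0$ of lengths $\lfloor1/\delta\rfloor$ and $\lceil1/\delta\rceil$, and the walk $z$ which spells the indicator of $\{\lfloor j/\delta\rfloor:j\in\ZZ\}$. Let $\Lambda$ be the set of positions of the letter $1$ in $x$. The gaps of $\Lambda^c$ are $1$ or $2$, as required.
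\end{proof}

For systems of translates, the number of parts turns out to be independent of the Bessel bound.

\begin{cor}\label{trans}
Let $0\ne\varphi\in L^2(\RR^d)$, suppose that $w(t)=\sum_{n\in\ZZ^d}|\hat\varphi(t+n)|^2$ is bounded, and let $s=|\{t\in\TT^d:w(t)>0\}|$. Then $\{\varphi(\cdot+n)\}_{n\in\ZZ^d}$ splits into $r$ Riesz sequences if $rs>1$, and does not if $rs<1$.
\end{cor}

\begin{proof}
We have $\norm{\sum a_n\varphi(\cdot+n)}^2=\int_{\TT^d}|\sum a_ne_n|^2w$. Apply Theorem \ref{A} to $\{w>\eps\}$ with $\eps$ small, and Theorem \ref{landau} to $\{w>0\}$.
\end{proof}

Let us describe the argument. We start from a partition with a large prime period $q$. By Chebotar\"ev's theorem it works outside a small exceptional set $\cB\subset\TT^d$. To repair a part, we remove from it the frequencies of a frame in $L^2(\cB)$, and these have to be absorbed by the other parts. The difficulty is that $|\cB|$ may tend to $0$ arbitrarily slowly, whereas the bounds coming from Chebotar\"ev's theorem deteriorate quickly with $q$. We overcome this by a rescaling which makes the room for absorption independent of $q$. The frequencies to be moved are then chosen by an asymmetric form of the Kadison--Singer theorem, proved in Section \ref{S3}. The resulting Riesz bounds depend on the sets themselves, and we obtain no estimate in terms of their measures alone.

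In Section \ref{S5} we answer the other question of \cite{BL}, on quasicrystals and sets with empty interior.

\section{Paving by a frame}\label{S3}

For an operator $T$ on $\ell^2(I)$ and $R\subset I$, let $T_R$ be the compression of $T$ to $\ell^2(R)$. In this section we find a set $R$ which is thin enough to make given compressions small, and yet thick enough to carry a frame.

\begin{thm}\label{pave}
For every $m\in\NN$ and $\eps>0$ there is $\eta>0$ with the following property. Let $T^1,\ldots,T^m$ be contractions on $\ell^2(I)$ with zero diagonal, and let $\{u_i\}_{i\in I}$ be a Parseval frame in $\HH$ with $\norm{u_i}^2\le\eta$ for all $i$. Then there is $R\subset I$ such that $\{u_i\}_{i\in R}$ is a frame in $\HH$ and $\Vert T^j_R\Vert\le\eps$ for all $j$.
\end{thm}

We need two facts from \cite{MSS}. A polynomial $p\in\RR[t_1,\ldots,t_n]$ is \emph{real stable} if it does not vanish when all $t_i$ lie in the open upper half-plane. Products of determinants $\det(\diag(t)+H)$, with $H$ Hermitian, are real stable, and so are nonzero partial derivatives of real stable polynomials. A point $y\in\RR^n$ is \emph{above the roots} of $p$ if $p>0$ on $y+[0,\infty)^n$. We write $\Phi^i_p=\partial_ip/p$.

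\begin{lem}[{\cite[Theorems 3.4 and 4.5, Lemma 5.7]{MSS}}]\label{mss}
\begin{enumerate}
\item[(i)] Let $v_1,\ldots,v_n$ be independent, finitely supported random vectors in $\CC^N$. With positive probability, $\norm{\sum v_iv_i^*}$ is at most the largest root of $\mathbb E\det(x\bI-\sum v_iv_i^*)$.
\item[(ii)] If $p$ is real stable, then above its roots each $\Phi_p^i$ is nonincreasing and convex in each variable.
\end{enumerate}
\end{lem}

The next lemma follows the barrier arguments of \cite{BCMS,LR} for polynomials of degree two in each variable. The difference is that the two blocks get unequal probabilities and unequal starting points.

\begin{lem}\label{two}
Let $\eta_0=1/250$. Let $A$ and $B$ be positive contractions on $\ell^2(I)$ whose diagonal entries are at most $1/2$ and $\eta_0$, respectively. Then there is $R\subset I$ such that
\[
\norm{A_R}\le1-\eta_0\qquad\text{and}\qquad\norm{B_{I\setminus R}}\le1-\eta_0.
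\]
\end{lem}

\begin{proof}
By compactness of $\{0,1\}^I$ we may assume that $I=\{1,\ldots,n\}$. Denote the coordinate vectors by $\delta_i$. Let $\alpha=24/25$ and $\beta=1/25$, and put each $i$ into $R$ independently with probability $\beta$. Set $v_i=A^{1/2}\delta_i\oplus0$ if $i\in R$, and $v_i=0\oplus B^{1/2}\delta_i$ otherwise. The nonzero eigenvalues of $\sum v_iv_i^*$ are those of $A_R\oplus B_{I\setminus R}$. By Lemma \ref{mss}(i) it suffices to show that the monic polynomial
\[
\mu(x)=\mathbb E\,\det(x\bI-A_R)\det(x\bI-B_{I\setminus R})
\]
is positive for $x\ge1-\eta_0$.

Differentiating $\det(\diag(z)-A)$ in $z_i$ deletes the $i$th row and column. Hence $\mu(x)$ is the value of
\[
\prod_{i=1}^n(\alpha\partial_{z_i}+\beta\partial_{w_i})\big[\det(\diag(z)-A)\det(\diag(w)-B)\big]
\]
when all variables are equal to $x$. The bracket is affine in each variable, so this expression depends on $z_i$ and $w_i$ only through $\beta z_i+\alpha w_i$. Consequently, the real stable polynomial
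\[
p_0(t)=\det\big(2\bI+\alpha\diag(t)-A\big)\det\big((1+\eta_0)\bI+\beta\diag(t)-B\big)
\]
satisfies
\begin{equation}\label{mu}
(\partial_1\cdots\partial_np_0)(s,\ldots,s)=\mu(1+\beta+\alpha\eta_0+2\alpha\beta s).
\end{equation}
The origin is above the roots of $p_0$. On $[0,1]$ we have $\frac1{2-x}\le\frac{1+x}2$ and $\frac1{1+\eta_0-x}\le1+\frac x{\eta_0}$. Therefore
\[
\Phi^j_{p_0}(0)=\alpha\big((2\bI-A)^{-1}\big)_{jj}+\beta\big(((1+\eta_0)\bI-B)^{-1}\big)_{jj}\le\tfrac34\alpha+2\beta=\tfrac45\qquad\forall j.
\]

Let $\sigma=5/8$. Suppose that $y$ is above the roots of $p=\partial_1\cdots\partial_{i-1}p_0$ and that $\Phi^j_p(y)\le4/5$ for all $j$. We claim that the same holds for $\partial_ip$ at the point $y-\sigma\delta_i$. Write $\Phi=\Phi^i_p$. Since $p$ has degree at most two in $t_i$,
\[
\partial_ip(t-\sigma\delta_i)=\partial_ip(t)-\sigma\partial_i^2p(t)=p(t)g(t),\qquad g=\Phi-\sigma(\Phi^2+\partial_i\Phi).
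\]
On $y+[0,\infty)^n$ we have $\Phi\le4/5$ by monotonicity. We also have $\Phi\ge0$ there, because the roots of $p$ in the variable $t_i$ are real and lie to the left. If $\Phi$ vanished at such a point, it would vanish on an orthant. Then $\partial_ip\equiv0$, contrary to \eqref{mu}. Thus $\Phi>0$, and $\partial_i\Phi\le0$ gives $g\ge\Phi(1-\sigma\Phi)>0$. So $y-\sigma\delta_i$ is above the roots of $\partial_ip$. Next, $\partial_j\partial_i\Phi=\partial_i^2\Phi^j_p$, and Lemma \ref{mss}(ii) gives
\[
\partial_jg=(1-2\sigma\Phi)\,\partial_j\Phi-\sigma\,\partial_i^2\Phi^j_p\le0.
\]
Hence $\Phi^j_{\partial_ip}(y-\sigma\delta_i)=\Phi^j_p(y)+\partial_jg(y)/g(y)\le4/5$, which proves the claim.

After $n$ steps, $(-\sigma,\ldots,-\sigma)$ is above the roots of $\partial_1\cdots\partial_np_0$. By \eqref{mu}, $\mu(x)>0$ for
\[
x\ge1+\beta+\alpha\eta_0-2\alpha\beta\sigma=1-2\eta_0+\alpha\eta_0,
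\]
and this number is smaller than $1-\eta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pave}]
Passing to real and imaginary parts, we may assume that the $T^j$ are self-adjoint. Suppose that $\{u_i\}_{i\in R}$ is a frame in $\HH$ with lower bound $c\ge\eta/\eta_0$. Let $T$ be one of the operators $\pm T^j$, and suppose that $\norm{T_R}\le s$, where $s>0$. With $Y=\sum_{i\in R}u_iu_i^*$, the vectors $Y^{-1/2}u_i$, $i\in R$, form a Parseval frame and have squared norms at most $\eta_0$. Apply Lemma \ref{two} on $\ell^2(R)$ to their Gram matrix $B$ and to $A=\frac12(\bI+T_R/s)$. We obtain $R'\subset R$ with
\[
T_{R'}\le(1-2\eta_0)s\bI\qquad\text{and}\qquad\sum_{i\in R'}u_iu_i^*\ge\eta_0Y\ge\eta_0c\bI.
\]
Two such steps, for $T^j$ and for $-T^j$, reduce the bound on the compression of $T^j$ by the factor $1-2\eta_0$. Starting from $R=I$, we bring all the bounds below $\eps$ in a number $N=N(m,\eps)$ of steps. All of them can be carried out if $\eta=\eta_0^N$.
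\end{proof}

\section{Sparse changes of periodic sets}\label{S4}

For a prime $q$ let $\ZZ_q=\ZZ/q\ZZ$, $h=\lfloor q^{1/d}\rfloor$ and $a=(1,h,\ldots,h^{d-1})$. Define
\[
\nu:\ZZ^d\to\ZZ_q,\qquad\nu(n)=n\cdot a\bmod q.
\]
If $0<\norm n_\infty<h$, then $0<|n\cdot a|<q$, so $\nu(n)\ne0$. Theorems \ref{A} and \ref{B} both follow from the next result. It says that a periodic set of subcritical density becomes a Riesz sequence once a suitable separated set is deleted, and stays one when whole cubes are added around the points of several such sets.

\begin{thm}\label{core}
Let $\cS_1,\ldots,\cS_K\subset\TT^d$, $\gamma>0$, and $Q=\{-L,\ldots,L\}^d$ with $L\ge0$. The following holds for all sufficiently large primes $q$. Whenever $F_k\subset\ZZ_q$ satisfy
\[
\#F_k\le(|\cS_k|-2\gamma)q,\qquad k=1,\ldots,K,
\]
there are disjoint sets $R_1,\ldots,R_K\subset\ZZ^d$, with union $R$, such that the cubes $n+Q$, $n\in R$, are disjoint, and for every $k$ the set
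\[
\Gamma_k=\big(\nu^{-1}(F_k)\cup(R+Q)\big)\setminus R_k
\]
gives a Riesz sequence $E(\Gamma_k)$ in $L^2(\cS_k)$.
\end{thm}

\subsection{Two lemmas}

Decomposing a spectrum over the cosets of a finite subgroup is a standard device; see \cite{KN,CL}. For subgroups of prime order it can be combined with Chebotar\"ev's theorem, a proof of which is given in \cite{Tao}.

\begin{lem}[Chebotar\"ev]\label{cheb}
If $q$ is prime, then every square submatrix of $(e^{2\pi ij\rho/q})_{j,\rho\in\ZZ_q}$ is invertible.
\end{lem}

The second lemma is an averaged matrix version of the isotropic scaling of Barthe \cite{Bar} and Forster \cite{For}. What matters for us is that $\kappa$ depends neither on $c$ nor on $q$.

\begin{lem}\label{scale}
Let $\Omega\subset\TT^d$ with $|\Omega|\ge1/2$. Let $V_\sigma$, $\sigma\in\ZZ_q$, be bounded measurable matrix functions on $\Omega$, each with $q$ rows. Suppose that $\ZZ_q$ is partitioned into at most $M$ classes, and that for some $c>0$, every class $P$, every $t\in\Omega$ and all vectors $b_\sigma$,
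\begin{equation}\label{class}
\Big|\sum_{\sigma\in P}V_\sigma(t)b_\sigma\Big|^2\ge c\sum_{\sigma\in P}|b_\sigma|^2.
\end{equation}
Let $\kappa=1/(4M)$. Then there are positive definite matrices $W_\sigma$, independent of $t$, such that
\[
X(t)=\bI+\sum_\sigma V_\sigma(t)W_\sigma V_\sigma(t)^*\qquad\text{and}\qquad U_\sigma(t)=X(t)^{-1/2}V_\sigma(t)W_\sigma^{1/2}
\]
satisfy
\begin{equation}\label{iso}
\sum_\sigma U_\sigma(t)U_\sigma(t)^*\le\bI\quad\forall t\in\Omega,\qquad\int_\Omega U_\sigma^*U_\sigma=\kappa\bI\quad\forall\sigma.
\end{equation}
\end{lem}

\begin{proof}
The first relation holds for any $W_\sigma$. On tuples $W=(W_\sigma)$ of positive definite matrices consider
\[
\Psi(W)=\int_\Omega\log\det X(t)\,dt-\kappa\sum_\sigma\log\det W_\sigma.
\]
For a class $P$, let $V$ consist of the matrices $V_\sigma$, $\sigma\in P$, placed side by side, and let $D=\bigoplus_{\sigma\in P}W_\sigma$. By \eqref{class},
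\[
\det X\ge\det(\bI+VDV^*)=\det(\bI+D^{1/2}V^*VD^{1/2})\ge\prod_{\sigma\in P}\det(\bI+cW_\sigma).
\]
Taking logarithms, averaging over the classes and integrating, we get
\[
\Psi(W)\ge\kappa\sum_\lambda\big(2\log(1+c\lambda)-\log\lambda\big),
\]
where $\lambda$ runs over the eigenvalues of all the $W_\sigma$. Each term is bounded below and tends to $\infty$ as $\lambda\to0$ or $\lambda\to\infty$. So $\Psi$ attains its minimum. At the minimum its derivative in $W_\sigma$ vanishes, that is, $\int_\Omega V_\sigma^*X^{-1}V_\sigma=\kappa W_\sigma^{-1}$. This is the second relation.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{core}]
We first fix the parameters
\[
M=(\#Q)^2\lceil2/\gamma\rceil,\qquad\kappa=\frac1{4M},\qquad\eps=\frac\kappa{2K\#Q},\qquad m=K(\#Q)^2+K\#(Q-Q).
\]
Let $\eta\le1/2$ correspond to $m$ and $\eps$ in Theorem \ref{pave}. None of these numbers depends on $q$. In contrast, the positive constants $c_1,c_2,\ldots$ below may depend on all the data.

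\emph{Step 1. The exceptional set.} Let
\[
J_k(t)=\{j\in\ZZ_q:t+ja/q\in\cS_k\},\qquad t\in\TT^d.
\]
The function $\#J_k(t)/q$ has the same Fourier coefficients as $\mathbf 1_{\cS_k}$ on $\ker\nu$, and its other coefficients vanish. The nonzero elements of $\ker\nu$ have norm at least $h$, so this function tends to the constant $|\cS_k|$ in $L^2(\TT^d)$ as $q\to\infty$. Hence, for large $q$, the set
\[
\cB=\{t:\#J_k(t)<(|\cS_k|-\gamma)q\text{ for some }k\}
\]
has measure at most $\eta$. Fix such a $q$ with $h>2L$ and $\gamma q\ge\#Q$, and put $\Omega=\TT^d\setminus\cB$.

In the rest of this step, and in the next one, $k$ is fixed. For $\rho\in\ZZ_q$ let $\xi_\rho(t)\in\CC^q$ have $j$th entry $e^{2\pi ij\rho/q}$ if $j\in J_k(t)$, and $0$ otherwise. These vectors take only finitely many values. By Lemma \ref{cheb},
\begin{equation}\label{indep}
\text{for $t\in\Omega$, any family of at most $\#F_k+\gamma q$ of the $\xi_\rho(t)$ is linearly independent.}
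\end{equation}
For a trigonometric polynomial $f$ let $f_\rho$ be its part with frequencies in $\nu^{-1}(\rho)$. Then $f(t+ja/q)=\sum_\rho e^{2\pi ij\rho/q}f_\rho(t)$, and so
\begin{equation}\label{fiber}
q\int_{\cS_k}|f|^2=\int_{\TT^d}\Big|\sum_\rho f_\rho(t)\xi_\rho(t)\Big|^2dt.
\end{equation}
From \eqref{indep}, \eqref{fiber} and $|g|^2\le q\sum|g_\rho|^2$ we obtain
\begin{equation}\label{good}
\int_{\cS_k}|g|^2\ge c_1\int_\Omega|g|^2\qquad\text{if $g$ has frequencies in }\nu^{-1}(F_k).
\end{equation}

\emph{Step 2. Room for new frequencies.} Let $v_\rho(t)$ be the component of $\xi_\rho(t)$ orthogonal to the span of $\{\xi_{\rho'}(t):\rho'\in F_k\}$. For $\sigma\in\ZZ_q$ put
\[
Q_\sigma=\{l\in Q:\sigma+\nu(l)\notin F_k\},
\]
and let $V_\sigma(t)$ be the matrix with columns $e_l(t)v_{\sigma+\nu(l)}(t)$, $l\in Q_\sigma$. Matrices without columns are ignored.

The map $\nu$ is one-to-one on $Q$, and each of the sets $\sigma+\nu(Q)$ meets fewer than $(\#Q)^2$ of the others. So we can color $\ZZ_q$ with $(\#Q)^2$ colors in such a way that the sets $\sigma+\nu(Q)$ of any one color are disjoint. Each color is used at most $q/\#Q$ times, so its elements can be divided into at most $\lceil2/\gamma\rceil$ classes of size at most $\gamma q/\#Q$. This gives at most $M$ classes. The columns of the matrices in one class are unimodular multiples of at most $\gamma q$ vectors $v_\rho(t)$, with distinct $\rho\notin F_k$. For $t\in\Omega$ these are linearly independent by \eqref{indep}. As the $v_\rho$ take finitely many values, \eqref{class} holds for some $c>0$.

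Take $W_\sigma$, $X$ and $U_\sigma$ from Lemma \ref{scale}, and define
\[
\cU_k:\bigoplus_{n\in\ZZ^d}\CC^{Q_{\nu(n)}}\to L^2(\Omega;\CC^q),\qquad\cU_kb=\sum_ne_nU_{\nu(n)}b_n.
\]
By the first relation in \eqref{iso},
\[
\norm{\cU_kb}^2\le\sum_\sigma\int_{\TT^d}\Big|\sum_{\nu(n)=\sigma}e_nb_n\Big|^2=\norm b^2.
\]
By the second, the $(n,n)$ block of $\cU_k^*\cU_k$ equals $\kappa\bI$ for every $n$. Extend the contraction $\cU_k^*\cU_k-\kappa\bI$ by zero to $\ell^2(\ZZ^d)\otimes\CC^Q$. It becomes a matrix $(T^{k,l,l'})_{l,l'\in Q}$ whose entries are contractions on $\ell^2(\ZZ^d)$ with zero diagonal.

\emph{Step 3. Selection.} Let $I=\ZZ^d\times\ZZ/K\ZZ$. Let $u_{(n,k)}$ be the function $e_n$ placed in the $k$th summand of $L^2(\cB)^K$. These vectors form a Parseval frame, and their squared norms equal $|\cB|\le\eta$. We apply Theorem \ref{pave} to this frame and to the following contractions on $\ell^2(I)$, which have zero diagonal and are at most $m$ in number:
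\begin{itemize}
\item the translations by the nonzero elements of $(Q-Q)\times\ZZ/K\ZZ$;
\item the operators $T^{k,l,l'}\otimes\Pi$, where $\Pi$ is the $K\times K$ matrix with all entries $1/K$.
\end{itemize}
Write the selected set as $\bigcup_kR_k\times\{k\}$. A compression of a translation has norm $0$ or $1$, and $\eps<1$. Hence the sets $R_k$ are disjoint, and so are the cubes $n+Q$, $n\in R=\bigcup R_k$. The compression of $T^{k,l,l'}\otimes\Pi$ can therefore be identified with $T_R^{k,l,l'}/K$. It follows that the matrix $(T_R^{k,l,l'})_{l,l'}$ has norm at most $K\eps\#Q=\kappa/2$, and thus
\begin{equation}\label{lower}
\norm{\cU_kb}^2\ge\frac\kappa2\norm b^2\qquad\text{if $b_n=0$ for all }n\notin R.
\end{equation}
Finally, each $E(R_k)$ is a frame in $L^2(\cB)$. By \eqref{dual}, $E(R_k^c)$ is a Riesz sequence in $L^2(\Omega)$. Together with \eqref{good} this gives
\begin{equation}\label{old}
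\norm g_{L^2(\cS_k)}\ge c_2\norm g_{L^2(\TT^d)}\qquad\text{if $g$ has frequencies in }\nu^{-1}(F_k)\setminus R_k.
\end{equation}

\emph{Step 4. The lower Riesz bound.} Let $f$ be a trigonometric polynomial with frequencies in $\Gamma_k$. Write $f=g+\tilde g$, where $g$ is as in \eqref{old} and
\[
\tilde g=\sum_{n\in R}\sum_{l\in Q_{\nu(n)}}b_n(l)e_{n+l}.
\]
Since $v_\rho=0$ for $\rho\in F_k$, we have
\[
\sum_\rho f_\rho v_\rho=\sum_{n\in R}e_nV_{\nu(n)}b_n=X^{1/2}\,\cU_kb'\quad\text{on }\Omega,\qquad\text{where }b'_n=W_{\nu(n)}^{-1/2}b_n.
\]
The left-hand side is, at each point, an orthogonal projection of $\sum f_\rho\xi_\rho$. Also $X\ge\bI$, and $b'$ is supported on $R$. So \eqref{fiber} and \eqref{lower} give
\[
\norm f_{L^2(\cS_k)}\ge\sqrt{\kappa/(2q)}\,\norm{b'}\ge c_3\norm b=c_3\norm{\tilde g}_{L^2(\TT^d)}.
\]
By \eqref{old},
\[
c_2\norm g_{L^2(\TT^d)}\le\norm f_{L^2(\cS_k)}+\norm{\tilde g}_{L^2(\TT^d)}\le(1+1/c_3)\norm f_{L^2(\cS_k)}.
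\]
The last two estimates show that $\norm f_{L^2(\cS_k)}\ge c_4\norm f_{L^2(\TT^d)}$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
We use Theorem \ref{core} with $K=r$ and $L=0$.

(i) Here $r\ge2$. For small $\gamma$ and all large $q$ there is a partition $\ZZ_q=F_1\cup\ldots\cup F_r$ with $\#F_k\le(|\cS_k|-2\gamma)q$. With indices taken modulo $r$, the sets
\[
\Lambda_k=\big(\nu^{-1}(F_k)\setminus R\big)\cup R_{k-1}
\]
partition $\ZZ^d$, and $\Lambda_k\subset\Gamma_k$.

(ii) Take a partition of $\ZZ_q$ with $\#F_k\ge(|\cS_k|+2\gamma)q$, and apply Theorem \ref{core} to the sets $\cS_k^c$ and $F_k^c$. The sets $\Lambda_k=(\nu^{-1}(F_k)\setminus R)\cup R_k$ partition $\ZZ^d$, and $\Lambda_k^c\subset\Gamma_k$. Now use \eqref{dual}.

The last assertion follows from (i), Theorem \ref{landau} and the subadditivity of $D^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
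We may assume that $\mathcal F$ is closed under complements. Then (ii) follows from (i) by \eqref{dual}. List as $(C_k,\cS_k)$, $k=1,\ldots,K$, the pairs which satisfy the hypothesis of (i). Choose $\gamma>0$ with $D^+(\Lambda_z(C_k))<|\cS_k|-3\gamma$ for all $k$, and let $L$ be as in the definition of a primitive graph.

For a large prime $q$, follow $z$ from time $0$ to time $q-L$, and then return to $z_0$ in $L$ steps. Repeating this loop gives a walk $y$ of period $q$. We have $\Lambda_y(C_k)=\nu^{-1}(F_k)$, where
\[
\#F_k\le(|\cS_k|-3\gamma)q+L\le(|\cS_k|-2\gamma)q.
\]
Take $R_1,\ldots,R_K$ from Theorem \ref{core}. Since $D^+(\Lambda_z(C_k))<1$, some vertex lies outside $C_k$. For every $k$ and every $n\in R_k$, replace $y$ on $[n-L,n+L]$ by a walk with the same endpoints which is outside $C_k$ at time $n$. These intervals are disjoint, so the result is a walk $x$ in $G$. By construction, $\Lambda_x(C_k)\subset\Gamma_k$ for all $k$.
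\end{proof}

\section{Quasicrystals}\label{S5}

Open problem 1 of \cite{BL} asks whether a simple quasicrystal can give a Riesz sequence on a set with empty interior. It can, even if the interior remains empty after any change on a null set, but it cannot if the set is closed. The negative statement is close to Lawton's result on Bohr sets \cite{Law}, and we include its short proof.

\begin{thm}\label{quasi}
Let $\alpha$ be irrational, let $I$ be an arc with $0<|I|<1$, and let $\Lambda=\Lambda(\alpha,I)$.
\begin{enumerate}
\item[(i)] If $\cS\subset\TT$ is nowhere dense, then $E(\Lambda)$ is not a Riesz sequence in $L^2(\cS)$.
\item[(ii)] There is $\cS\subset\TT$ whose complement has positive measure in every arc, and such that $E(\Lambda)$ is a Riesz sequence in $L^2(\cS)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a smooth function $\chi=\sum_k\psi_ke_k$ on $\TT$, the operator $M_\chi f=\sum_k\psi_kf(\cdot+k\alpha)$ multiplies the $n$th Fourier coefficient by $\chi(n\alpha)$. Write $\tau_N=\sum_{|k|\ge N}|\psi_k|$.

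(i) Take $\chi$ supported in $I$ with $\psi_0=1$. For each $N$ there is an arc $J$ such that the arcs $J-k\alpha$, $|k|<N$, are disjoint and miss $\cS$. The function $f=|J|^{-1/2}M_\chi\mathbf 1_J$ has frequencies in $\Lambda$. It satisfies $\norm f_{L^2(J)}\ge1-\tau_N$ and $\norm f_{L^2(\cS)}\le\tau_N$, and $\tau_N\to0$.

(ii) Take $\chi$ vanishing on $I$ with $\psi_0=1$, and fix $N$ with $\tau_N\le1/2$. Enumerate the arcs with rational endpoints. Inside the $j$th one choose an arc $J_j$ which is disjoint from $J_j+k\alpha$ for $0<|k|<N$. Let the lengths decrease so fast that $2N\sum_{i>j}|J_i|<|J_j|$. The set
\[
Z=\bigcup_j\Big(J_j\setminus\bigcup_{i>j}\bigcup_{|k|<N}(J_i+k\alpha)\Big)
\]
has positive measure in every arc, and $\cS=Z^c$ contains $Z+k\alpha$ for $0<|k|<N$. If $f$ has frequencies in $\Lambda$, then $M_\chi f=0$. Hence
\[
\norm f_{L^2(Z)}\le\sum_{0<|k|<N}|\psi_k|\,\norm f_{L^2(\cS)}+\tfrac12\norm f_{L^2(\TT)}.
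\]
It follows that $\norm f_{L^2(\TT)}\le2\sum_k|\psi_k|\,\norm f_{L^2(\cS)}$.
\end{proof}

We close with two questions which our method does not answer.

\textbf{Open problem 1.} When $r|\cS|>1$, can the lower Riesz bounds of the $r$ parts be made to depend only on $r$ and $|\cS|$?

\textbf{Open problem 2.} Does Theorem \ref{B} remain true for countable families $\mathcal F$? It fails for the family of all measurable sets by \cite[Theorem 4]{OU}.

\end{document}
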